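\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of Frankl's conjecture on cross-union families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n=sk+\ell$ with $1\le \ell\le k$, and let $\F_0,\ldots,\F_s$ be non-empty
families of $k$-subsets of $[n]$ such that one cannot cover $[n]$ by taking one set
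from each family. Confirming a conjecture of Frankl, Cambie, Kim, Liu and Tran showed
that for $s\ge 4\ell$ the average size of the families is at most $\binom{n-1}{k}$,
with equality only if they all consist of the $k$-sets avoiding one common element.
We give a short proof of this theorem from first principles. It uses no shifting, no
form of the Kruskal--Katona theorem and no intersection theorem. The proof works
whenever $\ell\le (s-1)\ln s$, which shows that the threshold for $s$ in Frankl's
conjecture has order $\ell/\ln\ell$.
\end{abstract}

\section{Introduction}

Many problems in extremal set theory ask how large a family of sets can be if its
members are not allowed to be disjoint or, dually, to cover the ground set
$[n]=\{1,\ldots,n\}$. The prototype is the Erd\H{o}s--Ko--Rado theorem, which we state
in its covering form.

\begin{theorem}[\cite{EKR61}]
Let $k<n\le 2k$. If no two members of $\F\subset\binom{[n]}{k}$ have union $[n]$, then
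$|\F|\le\binom{n-1}{k}$.
\end{theorem}

Frankl~\cite{Fr76,F87} proved that the same bound holds for $k<n\le rk$ if no $r$
members have union $[n]$, and he determined the extremal families. One can go further
and draw the sets from different families.

\begin{definition}
Families $\F_0,\ldots,\F_s$ of subsets of a set $X$ are \emph{cross-union} (in $X$) if
$F_0\cup\ldots\cup F_s\ne X$ whenever $F_0\in\F_0,\ldots,F_s\in\F_s$.
\end{definition}

For $k<n\le(s+1)k$, Frankl and Tokushige~\cite{FT11} showed that $\binom{n-1}{k}$
bounds the geometric mean of the sizes of cross-union families
$\F_0,\ldots,\F_s\subset\binom{[n]}{k}$. The arithmetic mean can be larger, even for
two non-empty families~\cite{HM67}. Frankl predicted that this does not happen when
there are enough families.

\begin{conjecture}[Frankl, \cite{Frankl21}]\label{conj:Frankl}
For every $\ell\ge1$ there is an $s_0\ge2$ with the following property. If $s\ge s_0$,
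$k\ge\ell$ and $n=sk+\ell$, then the average size of non-empty cross-union families
$\F_0,\ldots,\F_s\subset\binom{[n]}{k}$ is at most $\binom{n-1}{k}$.
\end{conjecture}

Write $s_0(\ell)$ for the least such $s_0$. Cambie, Kim, Liu and Tran~\cite{CKLT}
proved the conjecture, together with the uniqueness of the extremal families, for all
$s\ge4\ell$. They also gave the following example and asked for the order of magnitude
of $s_0(\ell)$.

\begin{example}[\cite{CKLT}]\label{ex:lower}
Let $k=\ell+1$ and $n=sk+\ell$. Take $\F_0=\{[k]\}$, let $\F_1$ consist of the $k$-sets
with at least two elements in $[k]$, and let all other families be $\binom{[n]}{k}$.
These families are cross-union. A $k$-set outside $\F_1$ avoids one of the
$\ell$-subsets of $[k]$, so the proportion of such sets is at most
$k(1-k/n)^\ell\le ke^{-\ell/(s+1)}$. If $s+1\le\ell/(3\ln k)$, then this is at most
$k^{-2}<1/n$, and hence $\sum_i|\F_i|>(s-\frac1n)\binom nk=(s+1)\binom{n-1}{k}$.
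\end{example}

The purpose of this note is to give a simpler proof of their theorem. At no extra cost,
the proof covers a wider range of $s$.

\begin{theorem}\label{thm:main}
Let $n,k,s,\ell$ be positive integers with $n=sk+\ell$, $\ell\le k$ and
$\ell\le(s-1)\ln s$. If $\F_0,\ldots,\F_s\subset\binom{[n]}{k}$ are non-empty and
cross-union, then
\[
\frac{|\F_0|+|\F_1|+\ldots+|\F_s|}{s+1}\le\binom{n-1}{k}.
\]
Equality holds only if there is an $x\in[n]$ with
$\F_0=\ldots=\F_s=\binom{[n]\setminus\{x\}}{k}$.
\end{theorem}

If $s\ge4\ell$, then $(s-1)\ln s\ge s-1\ge\ell$, so Theorem~\ref{thm:main} contains the
main theorem of~\cite{CKLT}. Combined with Example~\ref{ex:lower}, it also answers the
question about $s_0(\ell)$.

\begin{corollary}\label{cor:threshold}
As $\ell\to\infty$, we have
$\left(\frac13-o(1)\right)\frac{\ell}{\ln\ell}\le s_0(\ell)\le(1+o(1))\frac{\ell}{\ln\ell}$.
\end{corollary}

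We keep the basic plan of~\cite{CKLT}, which builds on~\cite{Frankl21}: replace the
smallest family by its shadow at level $\ell$, and average over the partitions of $[n]$.
In~\cite{CKLT} the plan is carried out by making the families shifted and nested, and
then applying Frankl's theorem above, Lov\'asz's version of the Kruskal--Katona theorem
and two lemmas on binomial coefficients. Uniqueness is treated separately for $\ell<k$
and $\ell=k$, and rests on the uniqueness part of Frankl's theorem.

None of these tools is needed here, for two reasons. First, the averaging itself shows
that the shadow misses at least an $\ell/n$ fraction of the $\ell$-sets. Given this and
the same lower bound on the density of the smallest family, a union bound along a random
path yields the exact shadow estimate required (Lemma~\ref{lem:shadow}). Second, the
resulting inequalities force the averaging to be tight, and swapping two elements then
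identifies the families, for all $\ell\le k$ at once (Lemma~\ref{lem:partition}).

\section{Preliminaries}

The \emph{density} of $\F\subset\binom{[n]}{k}$ is $\mu(\F)=|\F|/\binom nk$. For
$j\le k$, the \emph{shadow} $\sigma_j(\F)$ is the family of $j$-sets contained in some
member of $\F$. We abbreviate $S\cup\{x\}$ to $S+x$.

\subsection{A partition lemma}

The first lemma is the averaging argument, together with its case of equality.

\begin{lemma}\label{lem:partition}
Let $k_0,\ldots,k_s$ be positive integers with sum $n$, and let
$\G_0\subset\binom{[n]}{k_0},\ldots,\G_s\subset\binom{[n]}{k_s}$ be cross-union. Then
\[
\sum_{i=0}^s\bigl(1-\mu(\G_i)\bigr)\ge1.
\]
If equality holds, and $\G_i\ne\emptyset$ and $k_i\le n/3$ for all $i$, then there is an
$x\in[n]$ such that $\G_i=\binom{[n]\setminus\{x\}}{k_i}$ for all $i$.
\end{lemma}

\noindent\textbf{Remark.} The inequality is due to Frankl~\cite[Lemma~2.4]{Frankl21},
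and we prove it as in~\cite{CKLT}. There, equality is studied for nested families with
$k_0=\ldots=k_s$, and the families are shown to coincide. Chang, Liu and Liu~\cite{CLL26}
also analyse equality in this inequality, in their solution of the Frankl--Tokushige
product conjectures.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
By a \emph{partition} we mean an ordered partition $(A_0,\ldots,A_s)$ of $[n]$ with
$|A_i|=k_i$ for all $i$. The block $A_i$ is \emph{good} if $A_i\in\G_i$, and \emph{bad}
otherwise. Every partition has a bad block, and the sum in the lemma is the expected
number of bad blocks in a uniformly random partition. This proves the inequality.

Under the further assumptions, $s\ge2$ and every partition has exactly one bad block. As
no $\G_i$ is empty, the position of the bad block is not the same in all partitions. Any
two partitions are linked by a sequence of swaps of two elements, so some swap changes
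this position. Let $x$ be the element that leaves the bad block in this swap, and $y$
the element that replaces it.

Consider the pairs $(i,S)$ with $S\subset[n]\setminus\{x,y\}$ and $|S|=k_i-1$. Call such
a pair \emph{critical} if $S+x\notin\G_i$ and $S+y\in\G_i$. By the choice of $x$ and $y$,
there is a critical pair.

\begin{claim}\label{claim:critical}
Every pair is critical.
\end{claim}

\begin{poc}
Let $(i,S)$ be critical, and let $(j,T)$ be a pair with $j\ne i$ and $T\cap S=\emptyset$.
Take a partition with $A_i=S+x$ and $A_j=T+y$. Its only bad block is $A_i$, so
$T+y\in\G_j$. After we swap $x$ and $y$, all blocks other than the $j$-th are good, so
$T+x\notin\G_j$. Thus $(j,T)$ is critical.

Now let $(i',S')$ be any pair, and choose $j\notin\{i,i'\}$. At least
$n-k_i-k_{i'}\ge k_j$ elements lie outside $S\cup S'\cup\{x,y\}$, so there is a pair
$(j,T)$ with $T$ disjoint from $S\cup S'$. By the previous paragraph $(j,T)$ is critical,
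and hence so is $(i',S')$.
\end{poc}

Let $A$ be a $k_i$-set avoiding $x$. Since $s\ge2$, it is the $i$-th block of a partition
in which $x$ and $y$ lie in different blocks. By Claim~\ref{claim:critical}, the bad
block of this partition is the one containing $x$, so $A\in\G_i$. Therefore, in every
partition, the blocks avoiding $x$ are good and the block containing $x$ must be bad.
This means that $\G_i=\binom{[n]\setminus\{x\}}{k_i}$ for all $i$.
\end{proof}

\subsection{A shadow lemma}

The second lemma compares the density of a family with that of its shadow. It is tight
for $\F=\binom{[n-1]}{k}$.

\begin{lemma}\label{lem:shadow}
Let $1\le\ell\le k<n$ and $\F\subset\binom{[n]}{k}$. Put $\alpha=\mu(\F)$ and
$\beta=1-\mu(\sigma_\ell(\F))$. If $\alpha\ge\ell/n$ and $\beta\ge\ell/n$, then
\[
\alpha+\beta\le1-\frac{k-\ell}{n}.
\]
\end{lemma}

\begin{proof}
For $\ell=k$ we have $\alpha+\beta=1$, so assume $\ell<k$. Call a set \emph{covered} if it
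lies in a member of $\F$, and put $a_j=\mu(\sigma_j(\F))$. Fix $j$ with $\ell\le j<k$.

Choose a $k$-set $K$ and an $\ell$-set $L$ in $[n]$ independently and uniformly at random.
Then $m=|L\setminus K|$ has expectation $\ell(n-k)/n$. List the elements of
$K\setminus L$, then those of $K\cap L$, then those of $L\setminus K$, each group in
uniformly random order. This gives a sequence $x_1,\ldots,x_{k+m}$ whose first $k$ terms
form $K$ and whose last $\ell$ terms form $L$. Its distribution is invariant under
permutations of $[n]$. So, conditioned on $m$, it is a uniformly random sequence of $k+m$
distinct elements. Slide a window of length $j+1$ along it:
\[
W_t=\{x_{k+t-j},\ldots,x_{k+t}\}\qquad(0\le t\le m).
\]
Note that $W_0\subset K$ and $W_m\supset L$.

With probability $\alpha\beta$, the set $K$ is covered and $L$ is not. In that case $W_0$
is covered and $W_m$ is not. Taking the first window that is not covered, we find
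$t\in\{1,\ldots,m\}$ such that
\begin{center}
the $j$-set $W_{t-1}\cap W_t$ is covered, but the $(j+1)$-set $W_t$ is not.
\end{center}
Conditioned on $m$, this event has probability $a_j-a_{j+1}$ for each fixed $t$, because
both sets are uniformly distributed and the first is covered whenever the second is. The
union bound gives $\alpha\beta\le\mathbb{E}[m]\,(a_j-a_{j+1})$. Summing over
$\ell\le j<k$, and using $a_\ell=1-\beta$ and $a_k=\alpha$, we obtain
\begin{equation}\label{eq:path}
(k-\ell)\,\alpha\beta\le\frac{\ell(n-k)}{n}\,(1-\alpha-\beta).
\end{equation}

If $\alpha+\beta>1-\frac{k-\ell}{n}$, then \eqref{eq:path} gives
$\alpha\beta<\frac\ell n\bigl(1-\frac kn\bigr)$. But
$\bigl(\alpha-\frac\ell n\bigr)\bigl(\beta-\frac\ell n\bigr)\ge0$ gives
$\alpha\beta\ge\frac\ell n\bigl(\alpha+\beta-\frac\ell n\bigr)
>\frac\ell n\bigl(1-\frac kn\bigr)$, a contradiction.
\end{proof}

\noindent\textbf{Remark.} Inequality~\eqref{eq:path} itself is not new. It is equivalent
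to the eigenvalue bound of Tanner and Haemers~\cite{Tanner84,Haemers95} for the inclusion
graph between $\ell$-sets and $k$-sets. The proof above is an instance of the canonical
path method~\cite{JS89}, with windows as in Katona's circle method~\cite{Katona72}. Other
shadow estimates that are tight for the same family are used in~\cite{CKLT}
and~\cite{CLL26}.

\section{Proof of Frankl's conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption $1\le\ell\le(s-1)\ln s$ forces $s\ge3$, so $n>3k$. Suppose that
\begin{equation}\label{eq:large}
\sum_{i=0}^s|\F_i|\ge(s+1)\binom{n-1}{k}.
\end{equation}
It suffices to show that $\F_0=\ldots=\F_s=\binom{[n]\setminus\{x\}}{k}$ for some $x$. We
may assume that $\F_0$ is a smallest family. Put
\[
\alpha=\mu(\F_0),\qquad\beta=1-\mu(\sigma_\ell(\F_0)),\qquad
\gamma=\sum_{i=1}^s\bigl(1-\mu(\F_i)\bigr).
\]
In this notation, \eqref{eq:large} reads
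$(1-\alpha)+\gamma\le\frac{(s+1)k}{n}=1+\frac{k-\ell}{n}$, that is,
\begin{equation}\label{eq:upper}
\gamma\le\alpha+\frac{k-\ell}{n}.
\end{equation}
The families $\sigma_\ell(\F_0),\F_1,\ldots,\F_s$ are non-empty and cross-union, and
$\ell+sk=n$. So Lemma~\ref{lem:partition} gives
\begin{equation}\label{eq:lower}
\beta+\gamma\ge1.
\end{equation}
We now check the two hypotheses of Lemma~\ref{lem:shadow}.

\begin{claim}\label{claim:beta}
$\beta\ge\ell/n$.
\end{claim}

\begin{poc}
The $s+1$ numbers $1-\mu(\F_i)$ have sum at most $(s+1)k/n$, and $\gamma$ omits the
largest of them. Hence $\gamma\le sk/n=1-\ell/n$, and the claim follows
from~\eqref{eq:lower}.
\end{poc}

\begin{claim}\label{claim:alpha}
$\alpha\ge\ell/n$.
\end{claim}

\begin{poc}
Following Frankl~\cite{Frankl21}, we restrict the families to $sk$ points. Fix
$L\in\sigma_\ell(\F_0)$ and put $X=[n]\setminus L$. The $s$ families
$\F_i\cap\binom Xk$, $1\le i\le s$, are cross-union in $X$. Lemma~\ref{lem:partition} on
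the ground set $X$ gives $\sum_{i=1}^s\bigl|\binom Xk\setminus\F_i\bigr|\ge\binom{sk}{k}$.
Therefore
\[
\gamma\ge\frac{\binom{sk}{k}}{\binom nk}
=\prod_{t=1}^{\ell}\Bigl(1-\frac{k}{sk+t}\Bigr)
\ge\Bigl(1-\frac1s\Bigr)^{\ell}\ge e^{-\ell/(s-1)}\ge\frac1s>\frac kn,
\]
and the claim follows from~\eqref{eq:upper}.
\end{poc}

By \eqref{eq:upper} and Lemma~\ref{lem:shadow},
\[
\beta+\gamma\le\alpha+\beta+\frac{k-\ell}{n}\le1,
\]
so equality holds in~\eqref{eq:lower}. As $\ell\le k<n/3$, the second part of
Lemma~\ref{lem:partition} provides an element $x$ that lies in no member of
$\sigma_\ell(\F_0),\F_1,\ldots,\F_s$. Since $\ell\ge1$, it lies in no member of $\F_0$
either. Thus $\F_i\subset\binom{[n]\setminus\{x\}}{k}$ for all $i$, and
by~\eqref{eq:large} each of these inclusions is an equality.
\end{proof}

\section{Concluding remarks}

Apart from ensuring $s\ge3$, the assumption $\ell\le(s-1)\ln s$ was used only to get
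$\gamma\ge k/n$ in Claim~\ref{claim:alpha}. The conclusion of Theorem~\ref{thm:main}
therefore holds whenever $n=sk+\ell$ with $1\le\ell\le k$, $s\ge3$ and
$\binom{sk}{k}\ge\binom{n-1}{k-1}$.

Corollary~\ref{cor:threshold} determines $s_0(\ell)$ up to a constant factor, which
leaves the following problem.

\begin{question}
Does $s_0(\ell)\ln\ell/\ell$ converge as $\ell\to\infty$, and if so, to what limit?
\end{question}

Cambie, Kim, Liu and Tran~\cite{CKLT} also asked whether, for every $s$, the maximum sum
is attained either by the families in Theorem~\ref{thm:main} or by a construction like
Example~\ref{ex:lower}. Our argument does not settle this for small $s$, where the
smallest family can have density below $\ell/n$ and Lemma~\ref{lem:shadow} no longer
applies.

\end{document}
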